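\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\proof{\noindent{\bf Proof.}\quad}
\def\Qed{\hfill$\square$\medskip}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fool}{fool}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Asymptotically Optimal Ordered Biclique Partitions\\ of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of bicliques is an {\it ordered biclique partition} of $K_n$ if it covers each edge once or twice, and the two bicliques through a doubly covered edge orient it in opposite ways. Shigeta and Amano \cite{SA15} built such families with $n^{1/2+o(1)}$ members and asked whether the $o(1)$ term is needed. We determine the minimum size asymptotically: it is $\sqrt{2n}+O(n^{1/2-c})$ for an absolute constant $c>0$.

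It follows that (i) the largest fooling set in a 0/1 matrix of real rank $r$ has size $(1/2+o(1))r^2$, and (ii) the largest fooling set for the clique vs.\ independent set problem on $N$ vertices has size $(1/2+o(1))N^2$.

{\bf keywords} biclique partition, fooling set, rank, Boolean matrix, induced matching
\end{abstract}

\section{Introduction}

A {\it biclique} ${\mathcal B}(U,W)$ consists of all edges between two disjoint vertex sets $U$ and $W$. We regard its edges as oriented from $U$ to $W$. Let $\bp_d(G)$ be the least number of bicliques of a graph $G$ that cover each edge between one and $d$ times. For the complete graph $K_n$, Graham and Pollak \cite{GP72} proved $\bp_1(K_n)=n-1$, and Alon \cite{Alo97} proved $\bp_d(K_n)=\Theta(n^{1/d})$ for fixed $d$.

Amano \cite{Ama14} studied a notion lying between the cases $d=1$ and $d=2$. An {\it ordered biclique partition} covers each edge at least once, and at most once in each direction. Its least size is written $\bp_{1.5}(G)$. Amano obtained $\bp_{1.5}(K_n)=O(n^{2/3})$. Shigeta and Amano \cite{SA15} then showed that $\bp_{1.5}(K_{n^{2k-1}})=O(kn^k)$, deduced $\bp_{1.5}(K_n)=n^{1/2+o(1)}$, and asked whether the $o(1)$ can be removed. Over a binary alphabet their construction gives $O(\sqrt n\log n)$. This appears to be the best bound in the literature, and it is the one used in the recent work \cite{BRS26}.

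We prove that
\[
\bp_{1.5}(K_n)=(1+o(1))\sqrt{2n},
\]
with a power saving in the error term. The contribution is the upper bound. The matching lower bound is a short argument in the style of Tverberg's proof \cite{Tve82} of the Graham--Pollak theorem.

Interest in this parameter comes from communication complexity. A {\it fooling set} of a 0/1 matrix $M$ is a set of entries with a common value $z$ such that, for any two of them $(i,j)$ and $(i',j')$, at least one of $M_{i,j'}$ and $M_{i',j}$ differs from $z$. Write $\fool(M)$ for the largest size of such a set and $\rank(M)$ for the real rank. Dietzfelbinger, Hromkovi\v{c} and Schnitger \cite{DHS96} proved $\fool(M)\le(\rank(M)+1)^2$ and asked how tight this is. Friesen, Hamed, Lee and Theis \cite{FHLT15} constructed rational matrices of rank $r$ and order $\binom{r+1}{2}$ with the fooling set zero pattern, but their entries are signed binomial coefficients. For 0/1 matrices, the record given in the survey \cite{Par26} is the separation $\rank(M)^{2-o(1)}$ of \cite{SA15}. Our partition gives $(1/2-o(1))\rank(M)^2$, and the constant $1/2$ is optimal.

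Ordered biclique partitions of complete graphs also correspond to fooling sets for the clique vs.\ independent set problem \cite{Ama14,BLT14}. So our theorem determines the best bound that the fooling set method can give for this problem on $N$ vertices, namely $2\log_2N-1+o(1)$. Much larger lower bounds are now known by other methods, beginning with G\"o\"os \cite{Goo15} and ending with the optimal $\Omega(\log^2N)$ of Pabbaraju \cite{Pab26}. Those results come from graphs other than complete graphs. Finally, we obtain the order of magnitude of the almost balanced coverings of Babu et al.\ \cite{BRS26}.

\section{Ordered Biclique Partition of Complete Graphs}

We identify ${\mathcal B}(U,W)$ with the {\it rectangle} $U\times W$. An ordered biclique partition of the complete graph on $V$ is then a family of pairwise disjoint rectangles in $V\times V$ that miss the diagonal and cover at least one of $(u,v)$ and $(v,u)$ whenever $u\ne v$. Empty rectangles are harmless. Deleting vertices shows that $\bp_{1.5}(K_n)$ is nondecreasing in $n$. For a set $R$ of ordered pairs, $R^\top$ denotes the set of reversed pairs.

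\begin{theorem}\label{th:main}
For $n\ge2$,
\[
\sqrt{2n}-1\ \le\ \bp_{1.5}(K_n)\ \le\ \sqrt{2n}+O\bigl(n^{1/2-1/1200}\bigr).
\]
\end{theorem}

The construction has three steps. We begin with a version of the Shigeta--Amano partition. It has too many rectangles, but the number of {\it pairs} of rectangles that cover a common edge is only about the number of vertices (Lemma~\ref{lem:core}). Next we enlarge it by two new coordinates (Lemma~\ref{lem:enlarge}). Finally we take many copies of the result and let them share rectangles, in such a way that almost every pair of rectangles is reserved for a single copy (Lemma~\ref{lem:design}). With $m$ rectangles this yields about $\binom m2$ vertices. The edges between different copies can be covered without looking at the two new coordinates (Lemma~\ref{lem:sep}), which makes their cost negligible.

We now describe the first step. It is the construction of \cite{SA15}, reindexed, with two large coordinates and all the others binary. Let $k\ge1$ and $t\ge2$, and put
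\[
\Sigma=\{0,1\}^k\times\{0,\dots,t-1\},\qquad V_0=\Sigma\times\Sigma,\qquad |V_0|=t^24^k .
\]
Vertices are written $w=(x,y)$ and $w'=(x',y')$, with positions numbered $1,\dots,k+1$. Define $X,Y\subseteq V_0\times V_0$ as follows.
\begin{itemize}
\item Suppose that $x\ne x'$, and let $q$ be the first position where they differ. If $y_i=y'_i$ for all $i\ge q$, put $(w,w')$ in $X$ when $x_q<x'_q$. Otherwise let $p$ be the first position $p\ge q$ with $y_p\ne y'_p$, and put $(w,w')$ in $X$ when $y_p>y'_p$.
\item Suppose that $y\ne y'$, and let $p$ be the first position where they differ. Put $(w,w')$ in $Y$ when $y_p<y'_p$ and either $p=k+1$ or $x_i=x'_i$ for all $i\ge p$.
\end{itemize}

Table~\ref{tbl} lists a set $T$ of {\it terms}. A term $\tau$ has two disjoint sets $U_\tau,W_\tau\subseteq V_0$ and a {\it key} $\kappa_\tau:V_0\to\{0,1\}^k$. It defines the set
\[
R_\tau=\{(w,w')\in U_\tau\times W_\tau \mid \kappa_\tau(w)=\kappa_\tau(w')\},
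\]
which is a disjoint union of $2^k$ rectangles, one for each value of the key. The terms of kinds $C$ and $C^*$ partition $Y$, and we call them $Y$-terms. The terms of kinds $D$, $E$ and $E^*$ partition $X$, and we call them $X$-terms.

\begin{table}[htbp]
\caption{The terms. The indices $a$ and $b$ run over all values of the coordinate with which they are compared.}
\label{tbl}
\[
\begin{array}{|l|l|l|l|l|}\hline
\tau&\mbox{range}&U_\tau&W_\tau&\kappa_\tau\\ \hline
C_{p,b}&p\le k&y_p=0,\ x_{k+1}=b&y_p=1,\ x_{k+1}=b&y_1\cdots y_{p-1}x_p\cdots x_k\\
C^*_a&&y_{k+1}=a&y_{k+1}>a&y_1\cdots y_k\\ \hline
D_{q,a,b}&q\le k+1&x_q=b,\ y_{k+1}=a&x_q>b,\ y_{k+1}=a&x_1\cdots x_{q-1}y_q\cdots y_k\\
E_{q,p,b}&q\le p\le k&x_q\ne b,\ y_p=1&x_q=b,\ y_p=0&x_1\cdots x_{q-1}y_q\cdots y_{p-1}0\cdots0\\
E^*_{q,a,b}&q\le k+1&x_q\ne b,\ y_{k+1}>a&x_q=b,\ y_{k+1}=a&x_1\cdots x_{q-1}y_q\cdots y_k\\ \hline
\end{array}
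\]
\end{table}

Let $\Pi$ be the graph on $T$ in which every term of kind $C$ is joined to every term of kind $E$, and $C^*_a$ is joined to every $E^*_{q,a,b}$ with the same $a$. Its components are complete bipartite graphs and isolated vertices. If $e$ denotes its number of edges, then
\begin{equation}\label{eq:count}
e=k^2(k+1)t+t(2k+t)=t^2+O(k^3t),\qquad |T|=O\bigl((k+t)^2\bigr).
\end{equation}

\begin{lemma}\label{lem:core}
The following hold.
\begin{enumerate}
\item[(a)] $X\cap X^\top=\emptyset$, and $X\cup X^\top$ is the set of pairs with $x\ne x'$.
\item[(b)] Every pair in $Y$ has $y<y'$ in the lexicographic order, and $Y$ contains every pair with $x=x'$ and $y<y'$.
\item[(c)] $X\cap Y=\emptyset$, and $R_\sigma$ meets $R_\tau^\top$ only if $\sigma\tau$ is an edge of $\Pi$.
\end{enumerate}
In particular, the rectangles of all the terms form an ordered biclique partition on $V_0$.
\end{lemma}

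\proof
Parts (a) and (b) are read off from the definitions. Take $(w,w')\in Y$ with $x\ne x'$. Let $q$ be the first position where $x,x'$ differ, and $p$ the first where $y,y'$ differ. The definition of $Y$ forces $q\le p$. So $p$ is also the first position from $q$ on where $y,y'$ differ, and hence $(w',w)\in X$. By (a), $(w,w')\notin X$.

If $p\le k$, then $(w,w')$ lies in a term of kind $C$ and $(w',w)$ in a term of kind $E$. If $p=k+1$, they lie in $C^*_a$ and in some $E^*_{q,a,b}$, where $a=y_{k+1}$. Since $X\cap X^\top=Y\cap Y^\top=\emptyset$, these are the only ways in which an edge can be covered in both directions.
\Qed

For $S\subseteq T$ write $R_S=\bigcup_{\tau\in S}R_\tau$. If $S$ is independent in $\Pi$, then $R_S$ and $R_S^\top$ are disjoint. We need to know that few rectangles suffice to separate them.

\begin{lemma}\label{lem:sep}
If $S$ is independent in $\Pi$, then $V_0\times V_0$ has a partition into $O(k^2t^42^k)$ rectangles, none of which meets both $R_S$ and $R_S^\top$.
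\end{lemma}

\proof
Suppose first that $S$ has no term of kind $C$. Partition the pairs with $x\ne x'$ into the rectangles of the $X$-terms and their transposes. A rectangle inside $R_\tau$ meets $R_S$ only if $\tau\in S$, and in that case it misses $R_S^\top$ by Lemma~\ref{lem:core}(c). The transposes are handled symmetrically. Partition the pairs with $x=x'$ by the values of $x$, $y_{k+1}$ and $y'_{k+1}$. Among these pairs, those in $R_S$ come from terms of kind $C^*$ and have $y_{k+1}<y'_{k+1}$, while those in $R_S^\top$ have $y_{k+1}>y'_{k+1}$. This uses at most $(2|T|+t^3)2^k$ rectangles.

Now suppose that $S$ has a term of kind $C$. Then it has none of kind $E$. For a pair $(w,w')$ let
\[
I=\{i\le k\mid x_i\ne x'_i\},\qquad J=\{i\le k\mid y_i\ne y'_i\}.
\]
Call the pair {\it split} if one of $I,J$ lies entirely before the other; this includes the case that one is empty. By Table~\ref{tbl}, every pair in $R_S\cup R_S^\top$ is split. The {\it profile} of a pair consists of
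\begin{itemize}
\item the values $x_{k+1},x'_{k+1},y_{k+1},y'_{k+1}$;
\item the numbers $\min I$ and $\min J$, where $\min\emptyset=\infty$;
\item the bits of $x,x'$ at $\min I$ and the bits of $y,y'$ at $\min J$, when these positions exist.
\end{itemize}

For a split pair, the profile determines membership in each term of kind $C$, $C^*$, $D$ or $E^*$, and in its transpose. Indeed, the key of $C_{p,b}$ agrees and $y_p\ne y'_p$ exactly when $\min J=p$ and $\min I\notin[p,k]$. For $q\le k$, the key of $D_{q,a,b}$ or $E^*_{q,a,b}$ agrees and $x_q\ne x'_q$ exactly when $\min I=q$ and $\min J\notin[q,k]$. The remaining keys agree exactly when $J=\emptyset$ (for $C^*_a$) or $I=\emptyset$ (for $q=k+1$). As $R_S\cap R_S^\top=\emptyset$, it is therefore enough to find a partition into rectangles in each of which all split pairs have the same profile.

Given any pair, record $x_{k+1},x'_{k+1},y_{k+1},y'_{k+1}$. Then scan $i=1,\dots,k$ and record the bits $x_i\oplus y_i$ and $x'_i\oplus y'_i$, stopping when they first differ. If this happens at position $j$, record $x_j,y_j,x'_j,y'_j$. Exactly one of the string pairs $(x,x')$ and $(y,y')$ differs at $j$. Scan the {\it other} one from position $j+1$, recording both of its bits at each position, until they differ or position $k$ has been passed.

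The pairs with a given record form a rectangle. A record is specified by four values below $t$, two stopping positions, at most $k$ bits common to the two vertices, and $O(1)$ further bits. So there are $O(k^2t^42^k)$ records. A split pair has $I\cap J=\emptyset$, so the first scan finds $\min(I\cup J)$ and the second finds the other minimum. Thus its record determines its profile.
\Qed

We turn to the second step. Let $\ell\ge4$ be even with $2\ell\le k$, and put
\[
V_1=\{0,1\}^\ell\times\{0,1\}^\ell\times V_0 .
\]
Its vertices are written $v=(\xi,\eta,w)$ and $v'=(\xi',\eta',w')$. Extend the keys by
\[
\tilde\kappa_\tau(v)=
\begin{cases}
(\xi,\kappa_\tau(w))&\mbox{if $\tau$ is an $X$-term,}\\
(\eta,\kappa_\tau(w))&\mbox{if $\tau$ is a $Y$-term.}
\end{cases}
\]
For $\tau\in T$ and $\kappa\in\{0,1\}^{\ell+k}$ we have the {\it main rectangle}
\[
\{v\mid w\in U_\tau,\ \tilde\kappa_\tau(v)=\kappa\}\times\{v'\mid w'\in W_\tau,\ \tilde\kappa_\tau(v')=\kappa\}.
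\]
The main rectangles are pairwise disjoint. Their union is $\tilde X\cup\tilde Y$, where
\[
\tilde X=\{(v,v')\mid \xi=\xi',\ (w,w')\in X\},\qquad
\tilde Y=\{(v,v')\mid \eta=\eta',\ (w,w')\in Y\}.
\]

\begin{lemma}\label{lem:enlarge}
The main rectangles can be completed to an ordered biclique partition on $V_1$ by adding $O(k^4t\,2^{k+\ell/2})+2^{6\ell}$ rectangles.
\end{lemma}

\proof
Lemma~\ref{lem:core}, with $\ell/2-1$ and $2$ in place of $k$ and $t$, gives an ordered biclique partition $\{G_i\}_i$ on $\{0,1\}^\ell$ of size $O(\ell^22^{\ell/2})$. By Table~\ref{tbl}, each $G_i$ has a position $\pi_i$ at which the two strings of every pair in $G_i$ differ. Put $\lambda_i=0$ if $G_i$ comes from an $X$-term and $\lambda_i=1$ otherwise. Then $\lambda_i\ne\lambda_j$ whenever $G_i$ meets $G_j^\top$.

Let $x^1$ and $x^2$ be the first two blocks of $\ell$ bits of $x$, and let $\hat x=x^1x^2$. Define $y^1,y^2,\hat y$ likewise. The {\it head} of a vertex is $(\xi,\eta,\hat x,\hat y)$; there are $2^{6\ell}$ heads. We write $\Delta$ for the bitwise sum modulo $2$ over the two vertices of a pair, so that $\Delta\xi=\xi\oplus\xi'$. Consider the sets
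\[
Z=\{(w,w')\mid \hat y=\hat y'\}\setminus Y,\qquad Z'=\{(w,w')\mid x=x'\}.
\]
Each is a disjoint union of $O(k^2t2^k)$ rectangles. This is clear for $Z'$. A pair in $Z$ is of one of three sorts:
\begin{itemize}
\item $y=y'$;
\item $y,y'$ first differ at some $p>2\ell$, and $y_p>y'_p$;
\item $y,y'$ first differ at some $p$ with $2\ell<p\le k$, we have $y_p<y'_p$, and there is a first position $q\ge p$ with $x_q\ne x'_q$.
\end{itemize}
For fixed $p$ and $q$, each sort is divided into rectangles by fixing at most $k$ common bits and the value of one further coordinate.

For $f\in\{0,1\}$ define maps $s_{i,f},s'_{i,f}:V_1\to V_0$ as follows:
\begin{align*}
s_{i,f}(v)&\ \mbox{ is $w$ with $(y^1,y^2)$ replaced by $(y^1\oplus f\eta,\ y^2\oplus\lambda_i\eta)$,}\\
s'_{i,f}(v)&\ \mbox{ is $w$ with $(x^1,x^2)$ replaced by $(x^1\oplus f\xi,\ x^2\oplus\lambda_i\xi)$.}
\end{align*}
Put
\begin{align*}
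F_{i,f}&=\{(v,v')\mid(\xi,\xi')\in G_i,\ \Delta x^1_{\pi_i}=f,\ (s_{i,f}(v),s_{i,f}(v'))\in Z\},\\
F'_{i,f}&=\{(v,v')\mid(\eta,\eta')\in G_i,\ \Delta y^1_{\pi_i}=1\oplus f,\ (s'_{i,f}(v),s'_{i,f}(v'))\in Z'\}.
\end{align*}
Preimages and intersections of rectangles are rectangles, so each of these sets is a disjoint union of $O(k^2t2^k)$ rectangles. We add all of them, $O(k^4t2^{k+\ell/2})$ in total. The sets $F_{i,f}$ are pairwise disjoint, because a pair determines $i$ and then $f$. So are the sets $F'_{i,f}$. Call their unions $F$ and $F'$.

Pairs in $F_{i,f}$ and in $F'_{j,f'}$ satisfy, respectively,
\begin{align}
&(\xi,\xi')\in G_i,&&\Delta x^1_{\pi_i}=f,&&\Delta y^1=f\Delta\eta,&&\Delta y^2=\lambda_i\Delta\eta,\label{eq:F}\\
&(\eta,\eta')\in G_j,&&\Delta y^1_{\pi_j}=1\oplus f',&&\Delta x^1=f'\Delta\xi,&&\Delta x^2=\lambda_j\Delta\xi.\label{eq:Fp}
\end{align}
These conditions involve only the two heads, and they have the following two properties.
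\begin{enumerate}
\item[(A)] Two heads cannot satisfy both (\ref{eq:F}) and (\ref{eq:Fp}), whether in the same order or in opposite orders. Otherwise $\Delta\xi_{\pi_i}=\Delta\eta_{\pi_j}=1$, which gives both $f=\Delta x^1_{\pi_i}=f'$ and $1\oplus f'=\Delta y^1_{\pi_j}=f$.
\item[(B)] Two heads with $\Delta\eta\ne0$ cannot satisfy (\ref{eq:F}) in both orders. Otherwise the two values of $\lambda$ differ, and $\Delta y^2$ equals both $0$ and $\Delta\eta$. The same holds for (\ref{eq:Fp}) when $\Delta\xi\ne0$.
\end{enumerate}
In particular $F\cap F'=\emptyset$. We now examine all pairs, according to their heads.

{\it Case 1: $\xi=\xi'$ and $\eta=\eta'$.} The sets $F$ and $F'$ contain no such pair. By Lemma~\ref{lem:core}, the main rectangles cover all these edges.

{\it Case 2: $\xi=\xi'$ and $\eta\ne\eta'$.} Only $\tilde X$ and $F'$ are involved. Both vertices are shifted by the same vector, so a pair is in $F'$ exactly when $x=x'$ and $(\eta,\eta')\in\bigcup_iG_i$. Hence $F'$ misses $\tilde X$, and by Lemma~\ref{lem:core}(a) all these edges are covered.

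{\it Case 3: $\xi\ne\xi'$ and $\eta=\eta'$.} Only $\tilde Y$ and $F$ are involved. Adding one vector to both $\hat y$ and $\hat y'$ preserves $Z$. So a pair is in $F$ exactly when $(w,w')\in Z$ and $(\xi,\xi')\in\bigcup_iG_i$. Hence $F$ misses $\tilde Y$, and all edges with $\hat y=\hat y'$ are covered. Between two heads with $\hat y\ne\hat y'$, the covered pairs come from $\tilde Y$ alone, and by Lemma~\ref{lem:core}(b) they all go in the direction of increasing $\hat y$.

{\it Case 4: $\xi\ne\xi'$ and $\eta\ne\eta'$.} Only $F$ and $F'$ are involved. By (A) and (B), the covered pairs between two given heads all go in one direction.

So the rectangles chosen so far are pairwise disjoint. Edges remain to be covered only in Case 4 and in the last part of Case 3. For any two heads arising there, one direction is completely unused, and we add all pairs in that direction. Grouped by the head of the first vertex, the added pairs form at most $2^{6\ell}$ rectangles.
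\Qed

The next lemma says how the copies will share their main rectangles. Its proof combines a cyclic decomposition of a complete graph, as in Rosa \cite{Ros67}, with the device of exchanging coordinates along codewords. Alon, Moitra and Sudakov \cite{AMS13} used that device to decompose nearly complete graphs into induced matchings.

\begin{lemma}\label{lem:design}
Let $\Pi$ be a graph on $T$ with $e\ge1$ edges whose components are complete bipartite graphs or isolated vertices. Let $h\ge1$, $g=2e+1$ and $\Omega=\Z_g\times\Z_3^h$. There is a family $\Phi$ of injective maps $T\to\Omega$ with
\[
\bigl(1-|T|^4(2/3)^h\bigr)\,g\,9^h\le|\Phi|\le g\,9^h
\]
that has the following property. If $\varphi\ne\varphi'$ are in $\Phi$, $\sigma\ne\tau$, $\varphi(\sigma)=\varphi'(\sigma')$ and $\varphi(\tau)=\varphi'(\tau')$, then $\sigma'=\sigma$, $\tau'=\tau$, and $\sigma\tau$ is not an edge of $\Pi$.
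\end{lemma}

\proof
We first choose $\gamma:T\to\Z_g$. List the components that have edges. Suppose that one of them has sides $\{\sigma_0,\dots,\sigma_{\alpha-1}\}$ and $\{\tau_0,\tau_1,\dots\}$, and that the earlier ones have $e_0$ edges in total. Put $\gamma(\sigma_i)=-i$ and $\gamma(\tau_j)=e_0+1+j\alpha$. Isolated vertices get the value $0$. As $(\sigma,\tau)$ runs over the ordered adjacent pairs, $\gamma(\tau)-\gamma(\sigma)$ takes each of the values $\pm1,\dots,\pm e$ once. So this difference determines the ordered pair.

For each component, including the isolated vertices, choose a uniformly random word in $\{0,1\}^h$. Let $\theta_\tau$ be this word for $\tau$ on one side, and its complement for $\tau$ on the other side. For each $\tau\in T$ choose a uniformly random $\mu_\tau\in\Z_3^h$. All these choices are independent. For $\zeta=(\zeta^0,\zeta^1)\in\Z_3^h\times\Z_3^h$ define $\psi_\zeta(\tau)\in\Z_3^h$ by
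\[
\psi_\zeta(\tau)_i=\zeta^{\theta_\tau(i)}_i+\mu_{\tau,i}\qquad(1\le i\le h).
\]

Let $\sigma',\tau'$ be distinct and nonadjacent. Say that $(u,u')\in\Z_3^h\times\Z_3^h$ {\it fits} $(\sigma',\tau')$ if
\[
u_i-u'_i=\mu_{\sigma',i}-\mu_{\tau',i}\quad\mbox{for all $i$ with }\theta_{\sigma'}(i)=\theta_{\tau'}(i).
\]
For every $\zeta$, the pair $(\psi_\zeta(\sigma'),\psi_\zeta(\tau'))$ fits $(\sigma',\tau')$. Call $\zeta$ {\it bad} if there are $\sigma\ne\tau$ such that either $\psi_\zeta(\sigma)=\psi_\zeta(\tau)$, or $(\psi_\zeta(\sigma),\psi_\zeta(\tau))$ fits some $(\sigma',\tau')\ne(\sigma,\tau)$.

Fix $\zeta$. An event of the first type has probability $3^{-h}$. For an event of the second type, $\mu_\sigma-\mu_\tau-\mu_{\sigma'}+\mu_{\tau'}$ is a nontrivial linear combination over $\Z_3$. It is therefore uniform, and independent of the words. Given the words, the event has probability $3^{-A}$, where $A$ is the number of positions at which $\theta_{\sigma'}$ and $\theta_{\tau'}$ agree. If $\sigma',\tau'$ are in the same component, then they are on the same side and $A=h$. Otherwise the expectation of $3^{-A}$ is $(\frac12+\frac16)^h=(2/3)^h$. There are at most $|T|^4$ events in all. So we can fix the random choices in such a way that at most a fraction $|T|^4(2/3)^h$ of all $\zeta$ is bad.

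Let $\Phi$ consist of the maps
\[
\varphi_{c,\zeta}(\tau)=\bigl(c+\gamma(\tau),\ \psi_\zeta(\tau)\bigr)\qquad(c\in\Z_g,\ \zeta\mbox{ not bad}).
\]
They are injective. Adjacent terms have complementary words, so the values of $\varphi_{c,\zeta}$ at the two ends of a given edge determine $c$ and $\zeta$. In particular the maps are distinct.

Now take $\varphi=\varphi_{c,\zeta}$, $\varphi'$ and $\sigma,\tau,\sigma',\tau'$ as in the statement. Injectivity gives $\sigma'\ne\tau'$. If $\sigma',\tau'$ are nonadjacent, then $(\psi_\zeta(\sigma),\psi_\zeta(\tau))$ fits $(\sigma',\tau')$. Since $\zeta$ is not bad, $(\sigma,\tau)=(\sigma',\tau')$, as required. The case that $\sigma,\tau$ are nonadjacent is symmetric. If both pairs are adjacent, then $\gamma(\tau)-\gamma(\sigma)=\gamma(\tau')-\gamma(\sigma')$, so the two ordered pairs are equal. Then $\varphi$ and $\varphi'$ agree at both ends of an edge, contradicting $\varphi\ne\varphi'$.
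\Qed

\noindent{\bf Proof of Theorem~\ref{th:main}.}\quad
Take $\Phi$ from Lemma~\ref{lem:design} for the graph $\Pi$ on our terms, and let $V=\Phi\times V_1$. We call $V_\varphi=\{\varphi\}\times V_1$ a {\it copy}. For $\omega\in\Omega$ and $\kappa\in\{0,1\}^{\ell+k}$ define
\[
U_{\omega,\kappa}=\{(\varphi,v)\mid \mbox{there is $\tau$ with }\varphi(\tau)=\omega,\ w\in U_\tau,\ \tilde\kappa_\tau(v)=\kappa\},
\]
and define $W_{\omega,\kappa}$ in the same way using $W_\tau$. This gives
\[
m_0=g\,3^h\,2^{\ell+k}
\]
{\it shared rectangles} $U_{\omega,\kappa}\times W_{\omega,\kappa}$. Each $\varphi$ is injective, so two shared rectangles with the same $\omega$ are disjoint. For the same reason, the shared rectangles restrict on each copy to its main rectangles. We complete each copy separately by Lemma~\ref{lem:enlarge}.

Consider two different copies $V_\varphi$ and $V_{\varphi'}$. A shared rectangle can cover a pair between them only if its index $\omega$ lies in $L=\varphi(T)\cap\varphi'(T)$.
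\begin{itemize}
\item If $L$ is empty, add $V_\varphi\times V_{\varphi'}$.

\item Suppose that $L=\{\varphi(\tau)\}$. No ordered pair between the two copies is covered twice. Let $P$ be the set of vertices of $V_\varphi$ with $w\in U_\tau$. Covered pairs from $V_\varphi$ to $V_{\varphi'}$ start in $P$. Covered pairs in the other direction end outside $P$, because $U_\tau\cap W_\tau=\emptyset$. Add $(V_\varphi\setminus P)\times V_{\varphi'}$ and $V_{\varphi'}\times P$.

\item Suppose that $|L|\ge2$. By Lemma~\ref{lem:design}, $L=\varphi(S)$ for an independent set $S$ on which $\varphi$ and $\varphi'$ agree. If the ordered pair $((\varphi,v),(\varphi',v'))$ is covered with the index $\varphi(\tau)$, then $(w,w')\in R_\tau$. If its reverse is so covered, then $(w,w')\in R_\tau^\top$. The sets $R_\tau$ are disjoint, so no ordered pair is covered twice. For each rectangle $Q$ given by Lemma~\ref{lem:sep}, consider the rectangle
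\[
\{((\varphi,v),(\varphi',v'))\mid(w,w')\in Q\}.
\]
Add it if $Q$ misses $R_S$. Otherwise $Q$ misses $R_S^\top$, and we add its transpose.
\end{itemize}
In each case the new rectangles cover all edges between the two copies and avoid all ordered pairs that were already covered. We have obtained an ordered biclique partition on $V$ of size
\[
m\le m_0+|\Phi|\cdot O\bigl(k^4t2^{k+\ell/2}+2^{6\ell}\bigr)+|\Phi|^2\cdot O\bigl(k^2t^42^k\bigr).
\]
Since $|\Phi|\le g9^h$, this gives
\begin{equation}\label{eq:total}
\frac{m}{m_0}\le1+O\bigl(3^hk^4t\,2^{-\ell/2}+3^h2^{5\ell-k}+27^hg\,k^2t^42^{-\ell}\bigr).
\end{equation}

It remains to choose the parameters. We may assume that $n$ is large. Put $\beta=9^{16}4^{546}$, and let $j$ be the largest integer with $2(16\beta)^j\le n$. Set
\[
h=16j,\qquad \ell=86j,\qquad k=460j,\qquad t_0=\Bigl(\frac{n}{2\beta^j}\Bigr)^{1/4},\qquad t=\lceil t_0\rceil+1 .
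\]
Then $9^h4^{\ell+k}=\beta^j$ and $t_0=\Theta(2^j)$. By (\ref{eq:count}), we have $2t^2\le g\le2t^2(1+O(j^32^{-j}))$. Also $\delta:=|T|^4(2/3)^h=o(2^{-j})$, because $2^8(2/3)^{16}<1/2$. Therefore
\[
|V|=|\Phi|\,t^24^{\ell+k}\ge(1-\delta)\,2t^4\beta^j\ge(1-\delta)(1+1/t_0)^4\,n\ge n
\]
and
\[
m_0=g\beta^{j/2}=2t_0^2\beta^{j/2}\bigl(1+O(j^32^{-j})\bigr)=\sqrt{2n}\,\bigl(1+O(j^32^{-j})\bigr).
\]
As $3^{16}<2^{26}$, the three error terms in (\ref{eq:total}) are $O(j^42^{-16j})$, $O(2^{-4j})$ and $O(j^22^{-2j})$. Finally, $16\beta<2^{1148}$ gives $n=O(2^{1148j})$, so that $j^32^{-j}=O(n^{-1/1200})$. This proves the upper bound.

For the lower bound, let $\{U_i\times W_i\}_{i=1}^m$ be an ordered biclique partition on an $n$-element set $V$. Let $M_{u,v}$ be the number of its rectangles that contain $(u,v)$. Then $(1-M_{u,v})(1-M_{v,u})$ is $1$ if $u=v$ and $0$ otherwise. For $f:V\to\mathbb R$ write $f(A)=\sum_{u\in A}f(u)$. Multiplying by $f(u)f(v)$ and summing over $u,v$ gives
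\[
\sum_{u}f(u)^2=f(V)^2-2\sum_if(U_i)f(W_i)+2\sum_{i<j}f(U_i\cap W_j)\,f(U_j\cap W_i).
\]
So the linear equations $f(V)=0$, $f(U_i)=0$ for all $i$, and $f(U_i\cap W_j)=0$ for all $i<j$ force $f=0$. Hence $n\le1+m+\binom m2\le(m+1)^2/2$.
\Qed

The first consequence settles the gap between rank and fooling set size, including the constant factor.

\begin{theorem}\label{th:fool}
The maximum of $\fool(M)$ over all 0/1 matrices $M$ with $\rank(M)\le r$ is $(1/2+o(1))r^2$. This is attained asymptotically by matrices whose ones can be partitioned into $r$ rectangles.
\end{theorem}

\proof
By Theorem~\ref{th:main}, $K_n$ has an ordered biclique partition of size at most $r$ for some $n=(1/2-o(1))r^2$. As in \cite{Ama14,SA15}, let $M$ be the indicator matrix of the union of its rectangles. Then $\rank(M)\le r$, and the diagonal is a fooling set with $z=0$.

For the converse we repeat the dimension count above. Let $\{(i_u,j_u)\}_{u=1}^n$ be a fooling set with value $z$ in a 0/1 matrix $M$ of rank at most $r$. Put $A_{u,v}=1$ if $M_{i_u,j_v}=z$, and $A_{u,v}=0$ otherwise. Then $A$ has rank at most $r+1$, so we can write $A_{u,v}=\sum_{p=1}^{r+1}a_p(u)b_p(v)$. Moreover, $A_{u,v}A_{v,u}$ is $1$ if $u=v$ and $0$ otherwise. With $c_{pq}=\sum_uf(u)a_p(u)b_q(u)$ we get $\sum_uf(u)^2=\sum_{p,q}c_{pq}c_{qp}$. The equations $c_{pq}=0$ for $p\le q$ thus force $f=0$, and so $n\le\binom{r+2}{2}$.
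\Qed

The matrix of the clique vs.\ independent set problem on a graph has rows indexed by the cliques $A$, columns indexed by the independent sets $B$, and entries $|A\cap B|$.

\begin{theorem}\label{th:cis}
Among graphs on $N$ vertices, the largest fooling set for the clique vs.\ independent set problem has size $(1/2+o(1))N^2$.
\end{theorem}

\proof
We recall the correspondence from \cite{Ama14,BLT14}. Given an ordered biclique partition $\{U_i\times W_i\}_{i=1}^N$ of $K_n$, join distinct $i$ and $j$ when $U_i\cap U_j\ne\emptyset$. Then $A_v=\{i\mid v\in U_i\}$ is a clique. The set $B_v=\{i\mid v\in W_i\}$ is independent, because the rectangles are disjoint. The $n$ pairs $(A_v,B_v)$ form a fooling set with $z=0$. Conversely, the same formulas turn a fooling set of size $n$ with $z=0$ into an ordered biclique partition of $K_n$ of size $N$. A fooling set with $z=1$ has at most $N$ elements, since no two of its pairs intersect in the same vertex. Now apply Theorem~\ref{th:main}.
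\Qed

Babu et al.\ \cite{BRS26} define $f(n,d)$ as the least number of bicliques covering each edge of $K_n$ between one and $d$ times, in such a way that its multiplicities in the two directions differ by at most one. Thus $f(n,2)=\bp_{1.5}(K_n)$. For fixed $d\ge2$ they prove a lower bound of order $n^{1/(\lceil d/2\rceil+1)}$ and the upper bound $n^{1/(\lfloor d/2\rfloor+1)+o(1)}$. Their product and polynomial arguments, combined with Theorem~\ref{th:main}, give the correct order.

\begin{corollary}
For fixed $d\ge2$, $f(n,d)=\Theta(n^{1/(\lfloor d/2\rfloor+1)})$. Moreover, $f(n,3)=(1+o(1))\sqrt{2n}$.
\end{corollary}

\proof
Let $j=\lfloor d/2\rfloor$, and take the vertex set $\{1,\dots,s^2\}\times\{1,\dots,s\}^{j-1}$. On the first coordinate use an ordered biclique partition of size $O(s)$. For every other coordinate and every value, use the biclique from the vertices with that value to the remaining vertices. Each of these $j-1$ coordinates covers an edge either not at all or once in each direction. Hence $f(s^{j+1},d)=O(s)$.

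Conversely, take such a covering of size $m$. The two multiplicities $(a,b)$ of an edge satisfy $1\le a\le j$, or $(a,b)=(0,1)$, or $(a,b)=(j+1,j)$. So the polynomial
\[
P(a,b)=\bigl((j+1)(b-1)-(j-1)a\bigr)\prod_{i=1}^j(a-i)
\]
vanishes at them, while $P(0,0)\ne0$. With $M$ the matrix of multiplicities, the matrix $(P(M_{u,v},M_{v,u}))_{u,v}$ is a nonzero multiple of the identity. Its rank is at most $(2m+1)^{j+1}$, since $\rank(M)\le m$. Thus $n\le(2m+1)^{j+1}$.

For $d=3$ every edge has $a=1$ or $b=1$, so the lower bound proof of Theorem~\ref{th:main} applies unchanged. Also $f(n,3)\le f(n,2)$.
\Qed

\section{Concluding Remarks}

We have shown that
\[
-1\le\bp_{1.5}(K_n)-\sqrt{2n}\le O\bigl(n^{1/2-1/1200}\bigr).
\]
The exponent $1/1200$ has not been optimized. We do not know the true size of the difference, or even whether it is unbounded. In our construction the loss comes from the finite value of $t$, from the pairs of rectangles that Lemma~\ref{lem:design} leaves for common use, and from the rectangles added to complete the partition.

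The leading constant of $f(n,d)$ for $d\ge4$ also remains open. A version of Lemma~\ref{lem:design} for larger tuples of rectangles would be a natural first step.

\begin{thebibliography}{99}
\bibitem{Alo97} N.~Alon, Neighborly families of boxes and bipartite coverings, in: {\it The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 27--31.

\bibitem{AMS13} N.~Alon, A.~Moitra and B.~Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, {\it J. Eur. Math. Soc.} 15 (2013), 1575--1596. arXiv:1111.0253.

\bibitem{Ama14} K.~Amano, Some improved bounds on communication complexity via new decomposition of cliques, {\it Discrete Appl. Math.} 166 (2014), 249--254.

\bibitem{BRS26} A.~Babu, E.~Ranjan, M.~D.~Sai, J.~N.~Sidhartha, A.~I.~Suresh and S.~Vishwas, Almost balanced ordered biclique covering of graphs, arXiv:2606.08506, 2026.

\bibitem{BLT14} N.~Bousquet, A.~Lagoutte and S.~Thomass\'e, Clique versus independent set, {\it European J. Combin.} 40 (2014), 73--92.

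\bibitem{DHS96} M.~Dietzfelbinger, J.~Hromkovi\v{c} and G.~Schnitger, A comparison of two lower-bound methods for communication complexity, {\it Theoret. Comput. Sci.} 168 (1996), 39--51.

\bibitem{FHLT15} M.~Friesen, A.~Hamed, T.~Lee and D.~O.~Theis, Fooling-sets and rank, {\it European J. Combin.} 48 (2015), 143--153. arXiv:1208.2920.

\bibitem{Goo15} M.~G\"o\"os, Lower bounds for clique vs.\ independent set, in: {\it Proc. FOCS 2015}.

\bibitem{GP72} R.~L.~Graham and H.~O.~Pollak, On embedding graphs in squashed cubes, in: {\it Lecture Notes in Math.} 303, Springer, 1972, 99--110.

\bibitem{Pab26} C.~Pabbaraju, Optimal unambiguous DNFs and Alon--Saks--Seymour, arXiv:2608.02533, 2026.

\bibitem{Par26} M.~Parnas, Mathematical and computational perspectives on the Boolean and binary rank and their relation to the real rank, arXiv:2601.13900, 2026.

\bibitem{Ros67} A.~Rosa, On certain valuations of the vertices of a graph, in: {\it Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 349--355.

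\bibitem{SA15} M.~Shigeta and K.~Amano, Ordered biclique partitions and communication complexity problems, {\it Discrete Appl. Math.} 184 (2015), 248--252. arXiv:1311.6192.

\bibitem{Tve82} H.~Tverberg, On the decomposition of $K_n$ into complete bipartite graphs, {\it J. Graph Theory} 6 (1982), 493--494.
\end{thebibliography}

\end{document}
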